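# The logarithmic overhead in numerical homogenization: none in the plane, log log in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many basis functions per node, each with support of diameter O(H), are needed to solve an elliptic equation with measurable coefficients to energy accuracy O(H)? The best known bound is O(|log H|^{d−1}), and it has been open whether O(1) suffices. We prove that O(1) suffices for d = 2. For d ≥ 3 and large contrast, the answer is Θ(log log(1/H)). We also determine the sharp dependence on the size of the region from which each basis function is computed.

## 1. The problem and the results

Let Ω ⊂ ℝ^d, d ≥ 2, be a bounded Lipschitz domain of diameter at most 1/2. Let 𝒜_κ be the class of measurable symmetric matrix fields with I ≤ A ≤ κI. Put L = −div A∇ and ‖v‖_A² = ∫A∇v·∇v, and let u_f ∈ H¹₀(Ω) solve Lu_f = f. The Galerkin error of a space V ⊂ H¹₀(Ω) is

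$$\operatorname{err}(A,V)=\sup_{\|f\|_{L^2}=1}\ \inf_{v\in V}\|u_f-v\|_A .$$

Write Q_r(x) = x + (−r,r)^d, Q_r = Q_r(0), and ‖·‖_D for the L²(D) norm. Unless stated otherwise, constants c, C > 0 depend only on d, Ω and κ.

A space has **type (H,ℓ,m)**, with ℓ, m ≥ 1, if V = Σ_{z∈Hℤ^d} V_z, where dim V_z ≤ m and the functions in V_z vanish outside Q_{ℓH}(z). A **rule of radius ρ ≥ ℓ** assigns such spaces V_z to every A ∈ 𝒜_κ, with V_z depending only on A in Ω ∩ Q_{ρH}(z). Thus ρ = 1/H allows full knowledge of A. The goal is err ≤ CH with mℓ^d as small as possible. Classical finite elements have mℓ^d = O(1), but they fail for rough A.

### Previous results

Accuracy O(H) is known with the following parameters.

| Source | ℓ | m |
|---|---|---|
| Babuška–Lipton [3]; Grasedyck–Greff–Sauter [5] | O(1) | essentially log^{d+1}(1/H) |
| Målqvist–Peterseim [10] | O(log(1/H)) | O(1) |
| Ma [9] | O(1) | O(log^d(1/H)) |
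| Jin (2026, see [6]); Hauck–Ma–Peterseim [6] | O(1) | O(log^{d−1}(1/H)) |

The last line comes from the recently proved n-width bound exp(−cn^{1/(d−1)}) for A-harmonic functions. It corresponds to the support size ℓ ≈ |log H|^{(d−1)/d} conjectured by Hauck and Peterseim [7].

Ye [16] proved that no rule with ℓ, m and ρ all bounded converges uniformly, even for scalar coefficients. That paper leaves open the **support-only problem**: can ℓ and m stay bounded if the whole coefficient may be used?

### New results

**Theorem 1 (upper bounds).** There is ρ₀ = ρ₀(Ω) such that, for ρ₀ ≤ ρ ≤ 1/H, the construction in Section 2 is a rule of radius ρ with ℓ = 1 and err ≤ CH. With X = log(1/H)/log ρ, it has the following properties.

- **(a)** If d = 2, then dim V_z ≤ CX.
- **(b)** If d ≥ 3, then dim V_z ≤ CX^{d−1} + C log log ρ.
- **(c)** There is κ₀(d) > 1 such that dim V_z ≤ CX^{d−1} whenever κ ≤ κ₀ and Ω is a box or a C¹ domain.
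- **(d)** Let ν_j be the number of nonzero stiffness matrix entries for H = 2^{−j} and ρ = 1/H ≥ ρ₀. For every d, κ, A and J, we have Σ_{j≤J} 2^{−jd}ν_j ≤ CJ.

In particular, for ρ = H^{−ε} with any fixed ε ∈ (0,1], we get **m = O(1) in the plane and m = O(log log(1/H)) in every dimension**. By (d), the stiffness matrix has O(H^{−d}) nonzero entries for most dyadic H.

**Theorem 2 (log log is necessary).** For d ≥ 3 there are κ₁(d) and a single *scalar* coefficient 1 ≤ a ≤ κ₁ on Ω with the following property. For all small H, every space V of type (H,ℓ,m) with mℓ^d ≤ c log log(1/H) satisfies

$$\operatorname{err}(a,V)\ \ge\ c\,H^{\,1-\exp(-Cm\ell^d)} .$$

So the support-only problem has a positive answer for d = 2 at every contrast, and a negative answer for every d ≥ 3 at large contrast.

**Theorem 3 (the price of local information).** Let κ > 1 and ρH ≤ c. For every rule of type (H,ℓ,m) and radius ρ, there is a smooth A ∈ 𝒜_κ with

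$$\operatorname{err}\ \ge\ c\,(2\rho/\ell)^{-C(m\ell^d)^{1/(d-1)}} .$$

If ρ = O(ℓ), accuracy O(H) therefore requires mℓ^d ≳ |log H|^{d−1}. The exponents of [6, 7] cannot be improved by any method in that regime.

**Corollary 4 (sharp trade-off).** Fix ℓ ≥ 1 and a sufficiently large constant C_*. Let m_*(H,ρ) be the least m for which some rule of radius ρ has err ≤ C_*H on all of 𝒜_κ. For small H and max(ρ₀,ℓ) ≤ ρ ≤ 1/H,

$$m_*(H,\rho)\asymp\begin{cases}\dfrac{\log(1/H)}{\log\rho},& d=2,\ \kappa>1,\\[3mm] \Big(\dfrac{\log(1/H)}{\log\rho}\Big)^{d-1}+\log\log\dfrac1H,& d\ge3,\ \kappa\ge\kappa_1 .\end{cases}$$

The implied constants may also depend on ℓ and C_*.

*Proof.* Theorem 1 gives the upper bounds. Theorem 3 gives m_* ≳ X^{d−1} when ρH ≤ c. When ρH > c, X is bounded and this bound is trivial. Theorem 2 gives m_* ≳ log log(1/H). ∎

These results concern approximation and sparsity. We make no claim about setup cost or the conditioning of the basis. For d ≥ 3 we do not determine the contrast at which the log log term first appears.

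## 2. The construction

We use the key idea of Yu, Dryja and Sarkis [17], which they developed for preconditioning. They split a global quadratic form into local forms, compare each local Schur complement with the energy of a zero extension, and keep the eigenvectors below a threshold. The global estimate is then automatic, and the retained modes are counted by the min–max principle.

We apply this idea to the form ‖Lu‖², which also underlies [13], and split it using weights with *polynomial tails*. The zero extension is made by a cutoff, as in [15].

Let χ_z be the multilinear hat functions of the grid Hℤ^d. Consider the nodes z for which Q_H(z) meets Ω, and put D_z = Ω ∩ Q_{ρH}(z). Let U_z consist of all u ∈ H¹(D_z) with Lu ∈ L²(D_z) and zero trace on ∂Ω ∩ Q_{ρH}(z). Define

$$b_z(u)=H^2\int_{D_z}\Big(1+\frac{|x-z|}{H}\Big)^{-d-1}|Lu|^2\,dx+H^{2d}\|u\|^2_{H^1(D_z)},\qquad e_z(u)=\|\chi_zu\|_A^2 .$$

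We keep the modes of the eigenproblem b_z = λe_z with λ < η. The threshold η = η(Ω,κ) > 0 is fixed in Section 4.

Precisely, (U_z,b_z) is a Hilbert space, and e_z is represented on it by a bounded self-adjoint operator. Let Π_z be the spectral projection of that operator for (1/η,∞), and set

$$V_z=\chi_z\,\Pi_zU_z .$$

This space depends only on A in D_z.

**The error bound.** The weights have bounded sum over z, and there are at most CH^{−d} nodes. Hence Σ_z b_z(u_f) ≤ CH²‖f‖². At most 2^d hat functions overlap, so

$$\Big\|u_f-\sum_z\chi_z\Pi_zu_f\Big\|_A^2\le2^d\sum_ze_z(u_f-\Pi_zu_f)\le\frac{2^d}{\eta}\sum_zb_z(u_f)\le CH^2\|f\|^2 .$$

It remains to count modes. Since e_z > b_z/η on Π_zU_z ∖ {0},

$$e_z\le b_z/\eta\ \text{ on a subspace of codimension }n\quad\Longrightarrow\quad\dim V_z\le n. \tag{1}$$

## 3. Counting modes in a model problem

In this section constants depend only on d and κ. We call h *harmonic* if Lh = 0.

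The first lemma is the estimate of [6], stated for an arbitrary ratio of radii. Its determinant argument goes back to Li and Wang [8].

**Lemma 5.** Let R ≥ 2 and t ≥ 1. The harmonic functions in H¹(Q_R) have a subspace of codimension at most Ct^{d−1} on which ‖∇h‖_{Q_1} ≤ CR^{−t}‖∇h‖_{Q_R}.

*Proof.* Take an integer k ≥ 2 and put r_i = (1+1/k)^i. The shell Q_{r_{i+1}} ∖ Q_{r_i} is tiled by p = (2k+2)^d − (2k)^d cubes of side r_i/k.

Suppose h has mean zero on each of these cubes. The Caccioppoli and Poincaré inequalities bound its energy in Q_{r_i} by C times its energy in the shell. Hence its energy in Q_{r_i} is at most ϑ² times its energy in Q_{r_{i+1}}, where ϑ = ϑ(d,κ) < 1.

Let T_i be the restriction from Q_{r_{i+1}} to Q_{r_i}, acting on harmonic functions modulo constants with the energy norms. It is a compact contraction with singular value s_{p+1}(T_i) ≤ ϑ.

Let n be maximal with r_n ≤ R, so that n ≥ (k/2) log R. Horn's inequality ∏_{j≤q}s_j(ST) ≤ ∏_{j≤q}s_j(S)s_j(T) gives

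$$s_{2p}(T_0\cdots T_{n-1})^{2p}\le\vartheta^{pn}.$$

Thus s_{2p} ≤ R^{−ck}. Take k = ⌈Ct⌉. ∎

The main task is to handle sources at all distances between 1 and R at once. For A ∈ 𝒜_κ on Q_R, let Gf ∈ H¹₀(Q_R) solve LGf = f, and put

$$[f]^2=\int_{Q_R}(1+|x|)^{-d-1}f^2 .$$

Poincaré's inequality gives

$$\|\nabla Gf\|_{Q_R}\le CR^{(d+3)/2}[f]. \tag{2}$$

Let N(A,R,Λ) be the least codimension of a subspace of L²(Q_R) on which ‖∇Gf‖²_{Q_1} ≤ Λ[f]².

**Proposition 6.** There is Λ = Λ(d,κ) ≥ 1 such that the following hold for all R ≥ 2.

- **(a)** If d = 2, then N(A,R,Λ) ≤ C.
- **(b)** If d ≥ 3, then N(A,R,Λ) ≤ C(1 + log₂log₂R).
- **(c)** If κ − 1 is small enough, depending on d, then N(A,R,Λ) ≤ C.
- **(d)** For A on Q_1, put n_j = N(A(2^{−j}·),2^j,1). Then Σ_{j=1}^J n_j² ≤ CJ for all J.

### Proof of (a)

We argue by duality. We first show that boundedly many conditions on a source make its potential decay rapidly on all scales.

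Extend A by I outside Q_R. For g ∈ L²(Q_1;ℝ²), the Lax–Milgram lemma gives w, unique up to a constant, with ∇w ∈ L²(ℝ²) and

$$\int A\nabla w\cdot\nabla\varphi=\int g\cdot\nabla\varphi\quad\text{whenever }\nabla\varphi\in L^2(\mathbb R^2).$$

It satisfies ‖w‖_A ≤ ‖g‖. The field σ = A∇w − g is divergence free, so (−σ₂,σ₁) = ∇w̃ for some w̃. Put F = w + iw̃ and identify ℝ² with ℂ. For |x| > 2,

$$\det DF=A\nabla w\cdot\nabla w,\qquad|DF|^2\le K\det DF,\qquad K=1+\kappa .$$

So F is K-quasiregular there.

Near infinity, F is holomorphic with finite Dirichlet integral. Therefore F̂(ω) = F(2/ω) extends holomorphically across 0 and is K-quasiregular on the unit disc 𝔻. Choose the additive constants so that F̂(0) = 0.

Let k = ⌈3K⌉, and let Z be the set of g for which F̂(ω) = O(|ω|^k) at 0. The Taylor coefficients depend real-linearly on g, so Z is a subspace of codimension at most 2k.

We use two classical theorems [1, 2].

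- *Stoilow factorization:* F̂ = h∘φ, where h is holomorphic on 𝔻 and φ is a K-quasiconformal homeomorphism of 𝔻 onto itself with φ(0) = 0.
- *Mori's theorem:* such a map satisfies |φ(ω)| ≤ 16|ω|^{1/K}.

Let g ∈ Z. Composition with φ preserves the local degree at 0, so h(ω) = Σ_{j≥k} h_jω^j. Moreover,

$$\pi\sum_j j|h_j|^2=\int_{\mathbb D}|h'|^2=\int_{|x|>2}\det DF\le\|g\|^2 .$$

Hence |h(ω)| ≤ 2‖g‖|ω|^k for |ω| ≤ 1/2. With r₁ = 2·32^K, Mori's theorem gives

$$|w(x)|\le C|x|^{-3}\|g\|\qquad(|x|\ge r_1). \tag{3}$$

Together with Poincaré's inequality on the ball of radius 2r₁, this yields ∫(1+|x|)³w² ≤ C‖g‖².

If R < 4r₁, then (2) gives N = 0 for large Λ. Otherwise take ζ ∈ C_c^∞(Q_R) with 0 ≤ ζ ≤ 1, ζ = 1 on Q_{R/2} and |∇ζ| ≤ C/R. By (3) and Caccioppoli's inequality,

$$\|\nabla((1-\zeta)w)\|_{Q_R}\le CR^{-3}\|g\|.$$

For u = Gf, extended by zero, we obtain from (2)

$$\Big|\int g\cdot\nabla u\Big|=\Big|\int f\zeta w+\int A\nabla u\cdot\nabla((1-\zeta)w)\Big|\le C(1+R^{5/2-3})\,[f]\,\|g\| .$$

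The f for which ∇Gf restricted to Q_1 lies in Z form a subspace of codimension at most 2k. For these f, choose g to be that restriction. Then ‖∇Gf‖_{Q_1} ≤ C[f]. ∎

### Proof of (b)

Hardy's inequality gives ‖∇Gg‖ ≤ C‖|x|g‖. So the part of f supported in Q_2 contributes at most C[f].

Put R_i = 2^{2^i} for i ≥ 0. For each of the at most 1 + log₂log₂R indices with R_i < R, let f_i be the part of f supported in Q_{R_i²} ∖ Q_{R_i}. Then ‖∇Gf_i‖ ≤ CR_i^{d+3}[f], and Gf_i is harmonic in Q_{R_i}.

By Lemma 5 with t = d+4, at most C linear conditions on f ensure ‖∇Gf_i‖_{Q_1} ≤ CR_i^{−1}[f]. Impose these for every i and sum. ∎

### Proof of (c)

Let B_r denote the ball of radius r about 0. Put S₀ = B₁, S_i = B_{2^i} ∖ B_{2^{i−1}} and s = (d+5)/2. Consider the Banach space of vector fields on ℝ^d with norm sup_i 2^{−is}‖Γ‖_{S_i}.

Let ∇v_j be the L²(ℝ^d)-orthogonal projection of Γ1_{S_j} onto gradients. For j ≥ 1 we have Δv_j = 0 in B_{2^{j−1}}, and we subtract from v_j its Taylor polynomial of degree 3 at 0. Gradients of homogeneous Δ-harmonic polynomials of different degrees are orthogonal on balls about 0. Hence

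$$\|\nabla v_j\|_{B_{2^i}}\le C\,2^{(i-j)s-|i-j|/2}\|\Gamma\|_{S_j}.$$

So PΓ = Σ_j∇v_j defines a bounded operator whose values are gradients, and div PΓ = div Γ.

Extend f by zero and put Γ(x) = −x∫₀¹t^{d−1}f(tx)dt. Then −div Γ = f, and ‖Γ‖_{B_r} ≤ Cr^{(d+3)/2}[f] for r ≥ 1. If (κ−1)‖P‖ ≤ 1/2, a Neumann series solves

$$\nabla v=P\big(\Gamma-(A-I)\nabla v\big).$$

The field ∇v depends linearly on f. It satisfies Lv = f and ‖∇v‖_{Q_r} ≤ Cr^s[f] for r ≥ 1. Now apply Lemma 5 with t = s to the harmonic function Gf − v, and use (2). ∎

### Proof of (d)

Let G now be the Dirichlet solution operator on Q_1. For r_j = 2^{−j}, j ≥ 0, define

$$E_j(f)=r_j^{-d-3}\|\nabla Gf\|^2_{Q_{r_j}},\qquad F_j(f)=\int_{Q_1}(r_j+|x|)^{-d-1}f^2 .$$

The form E_j is compact relative to F_j. Let λ₁(j) ≥ λ₂(j) ≥ … be its eigenvalues. By scaling, n_j is the number of them that exceed 1. Note also that F_{j+1} ≥ F_j.

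We need two facts.

1. *There is M₀ = M₀(d,κ) with λ_{M₀}(0) ≤ 1.* Indeed, ‖∇Gf‖ ≤ C‖f‖/k if f has mean zero on each of k^d congruent subcubes.

2. *There is a positive sequence μ_i → 0, depending only on d and κ, such that E_{j+1} ≤ μ_i(E_j+F_j) on a subspace of codimension less than i.* Indeed, for u = Gf − const, Caccioppoli's inequality reads

   $$\|\nabla u\|_{Q_{r/2}}^2\le Cr^{-2}\|u\|_{Q_r}^2+C\|f\|_{Q_r}\|u\|_{Q_r}.$$

   Subtracting the mean gives μ₁ = C. Requiring mean zero on k^d congruent subcubes of Q_r gives the constant C/k.

We also use the Gelfand–Naimark inequality [4, Section III.4]. For positive definite forms α, β, γ on a finite-dimensional space, with eigenvalues in decreasing order, and for any index set I,

$$\prod_{i\in I}\lambda_i(\alpha/\gamma)\le\prod_{i=1}^{|I|}\lambda_i(\alpha/\beta)\ \prod_{i\in I}\lambda_i(\beta/\gamma).$$

Fix M ≥ M₀ and put Φ_j = Σ_{i≥M} log⁺λ_i(j), so that Φ₀ = 0. If n_{j+1} < M, then Φ_{j+1} = 0.

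Otherwise, apply the inequality on the span of the first n_{j+1} eigenvectors at level j+1. Take α = E_{j+1}, β = E_j+F_j, γ = F_{j+1} and I = {M,…,n_{j+1}}. By min–max, λ_i(α/β) ≤ μ_i and λ_i(β/γ) ≤ 1+λ_i(j). Since μ_i → 0, there is a constant C₁ > 1 with

$$\Phi_{j+1}\le\Phi_j+\sum_{i=1}^{|I|}\log(2\mu_i)\le\Phi_j+C_1-|I| .$$

Put T_M = Σ_{j=1}^J (n_j−M+1)⁺. Summing over j gives

$$T_M\le C_1\,\#\{1\le j\le J:n_j\ge M\}=C_1(T_M-T_{M+1}).$$

Thus T_{M₀} ≤ C₁J and T_{M+1} ≤ (1−1/C₁)T_M. So at most CJe^{−cM} indices j have n_j ≥ M, which proves (d). ∎

## 4. Proof of Theorem 1

**Removing the boundary.** Flattening Lipschitz graphs gives r₀ > 0 and finitely many charts (Θ,P). Each Θ is a volume-preserving bi-Lipschitz map of ℝ^d, and each P is a half-space or ℝ^d. Every z within distance r₀ of Ω has a chart with

$$\Omega\cap Q_{r_0}(z)=\Theta^{-1}(P)\cap Q_{r_0}(z).$$

In each chart, extend A by I outside Ω, push it forward by Θ, restrict it to P, and reflect it across ∂P. After multiplication by a constant, this gives a coefficient Ã ∈ 𝒜_{Cκ} on ℝ^d that does not depend on H.

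Fix a node z and a chart for it. Let y = Θ(z), and take any x ∈ Q_H(y). Put r = C₀H and R = c₀ρ. Here we first choose C₀ large, then c₀ = 2^{−j₀} small, and then ρ₀ large. We can thereby arrange the following:

- Θ(Q_H(z)) ⊂ Q_r(x);
- R ≥ max(2,√ρ);
- folding Q_{Rr}(x) onto P and applying Θ^{−1} gives a subset of Q_{min(ρH,r₀)}(z).

The last point holds because folding is 1-Lipschitz and moves y by at most CH.

For u ∈ U_z, let ũ be the odd reflection of u∘Θ^{−1}, and put v = r^{d/2−1}ũ(x+r·) on Q_R. It solves an equation with coefficient A′ = Ã(x+r·). The right-hand side f is the correspondingly reflected and rescaled Lu. The same property of folding shows that the weight at a reflected point is at most C times the weight at its mirror image. Consequently

$$[f]^2+H^{2d}\|\nabla v\|^2_{Q_R}\le Cb_z(u),\qquad e_z(u)\le C\|v\|^2_{H^1(Q_1)} . \tag{4}$$

**Counting.** Write v = Gf + h with h harmonic. By (2), (4) and R ≤ 1/H,

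$$\|\nabla h\|_{Q_R}\le CH^{-d-1}b_z(u)^{1/2}.$$

Impose the following linear conditions on u:

- those of Lemma 5 on h, with t = (d+1)log(1/H)/log R;
- the N(A′,R,Λ) conditions on f;
- the condition ∫_{Q_1}v = 0.

Then (4) and Poincaré's inequality give e_z(u) ≤ C₂b_z(u), with C₂ = C₂(Ω,κ). Fix η = 1/C₂. By (1),

$$\dim V_z\le CX^{d-1}+N(A',R,\Lambda). \tag{5}$$

Parts (a) and (b) now follow from Proposition 6. So does (c). For a C¹ domain, the charts can be chosen arbitrarily close to isometries. For a box, use repeated reflection in its faces, which preserves the contrast.

For (d), take H = 2^{−j} and ρ = 1/H. Then Rr = c₀C₀ does not depend on j. Let n_i(x) be the numbers in Proposition 6(d) for the coefficient Ã(x+c₀C₀·). By (5),

$$\dim V_z\le C+n_{j-j_0}(x)\qquad\text{for all }x\in Q_H(\Theta z).$$

Square this and average over the points x ∈ 2^{−J}ℤ^d in that cube, of which there are at least 2^{(J−j)d}. In each chart these cubes have bounded overlap and lie in a fixed bounded set. With x ranging over the lattice points of that set,

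$$2^{-jd}\sum_z(\dim V_z)^2\le C+C\,2^{-Jd}\sum_{\text{charts}}\sum_x n_{j-j_0}(x)^2 .$$

Select a basis of V from the union of bases of the V_z. Then ν_j ≤ CΣ_z(dim V_z)². Summing over j and using Proposition 6(d) completes the proof. ∎

## 5. Proof of Theorem 2

We construct an exactly solvable coefficient on ℝ³ for which each of infinitely many angular modes decays slowly on its own range of scales. Exchanging modes is in the spirit of the examples of Pliś [14] and Miller [12]. Here all modes are shifted at once by a Dehn twist of the classical "pillowcase" model of the sphere.

### Step 1. The coefficient

Choose a bi-Lipschitz map β from [0,π]×[0,1] onto the quarter sphere {|x| = 1, x₂ ≥ 0, x₃ ≥ 0}, with β(ξ,0) = (cos ξ, sin ξ, 0). Such a map exists because both sets are bi-Lipschitz discs, and a bi-Lipschitz boundary map extends radially. The other three sides of the rectangle are mapped into {x₂ = 0}.

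Extend β to (ℝ/2πℤ)×[−1,1] by letting ξ ↦ −ξ correspond to x₂ ↦ −x₂, and y ↦ −y to x₃ ↦ −x₃. The extension maps onto the sphere. It is injective apart from the identifications β(ξ,±1) = β(−ξ,±1).

Let O_t be rotation through the angle t about the third axis. Put τ(s) = log(1+max(s,0)), and define

$$\Psi(s,\xi,y)=e^s\,O_{\pm\tau(s)}\,\beta(\xi\mp\tau(s),y)\qquad(\pm y\ge0,\ s\in\mathbb R).$$

The two formulas agree at y = 0. On each half, Ψ is the composition of a shear, the map e^sβ, and the twist x ↦ O_{±τ(log|x|)}x. Since |τ′| ≤ 1, the shear and the twist are uniformly bi-Lipschitz. Hence Ψ parametrizes ℝ³ up to null sets, and all singular values of DΨ are comparable to e^s.

Now use the coordinates (s,θ,y), where θ = ξ − τ(s)y. The identifications become

$$(s,\theta,\pm1)\sim(s,-\theta,\pm1).$$

So locally Lipschitz functions on ℝ³∖{0} correspond exactly to locally Lipschitz functions of (s,θ,y) that are 2π-periodic in θ and even in θ at y = ±1.

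Put D = ∂_y − τ(s)∂_θ and δ = 1/12. Define A by

$$A\nabla u\cdot\nabla u\,dx=e^s\Big[(\partial_su)^2+\delta(\partial_\theta u)^2+\delta(Du)^2\Big]ds\,d\theta\,dy. \tag{6}$$

In the coordinates (s,ξ,y), these three derivatives are ∂_s + τ′y∂_ξ, ∂_ξ and ∂_y. Therefore cI ≤ A ≤ CI with absolute constants, although τ is unbounded.

### Step 2. Exact solutions

For j ≥ 1, put

$$Y_j=\cos(\theta+\pi jy),\qquad q_j(s)=1+(\pi j-\tau(s))^2 .$$

Then −(∂_θ²+D²)Y_j = q_jY_j. At y = ±1, Y_j is even in θ and DY_j is odd. Test functions are even there, so integration by parts in (6) produces no boundary terms. For α ∈ C²(ℝ), we obtain on ℝ³∖{0}

$$L(\alpha Y_j)=-\frac{e^s}{|\det D\Psi|}\,(\alpha''+\alpha'-\delta q_j\alpha)\,Y_j . \tag{7}$$

Let γ_j > 0 solve γ² + γ = δ(1+π²j²), so that γ₁ ≤ γ_j ≤ j. Let α_j solve α″ + α′ = δq_jα, with α_j(s) = e^{γ_js} for s ≤ 0. Then α_jY_j belongs to H¹_loc(ℝ³). It is harmonic across the origin as well, since a point has zero capacity.

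Put s_j = e^{πj} − 1, so that τ(s_j) = πj. The function p = α_j′/α_j satisfies

$$p'+p+p^2=\delta q_j.$$

On [0,s_j] we have 0 < q_j ≤ q_j(0), and hence 0 < p ≤ δq_j(0) ≤ j². Also,

$$\int_0^{s_j}q_j\,ds\le e^{\pi j}\Big(1+\int_0^1\log^2t\,dt\Big)=3e^{\pi j}.$$

Integrating p′ + p ≤ δq_j therefore gives

$$0<\alpha_j(s)\le\exp\big(j+\tfrac14e^{\pi j}\big)\qquad(s\le s_j). \tag{8}$$

Fix a smooth ζ equal to 1 on (−∞,−1] and to 0 on [0,∞). Put u_j = ζ(s−s_j)α_jY_j. By (7), Lu_j is supported where s_j − 1 ≤ s ≤ s_j, and there |Lu_j| ≤ Cj²e^{−2s_j}α_j. This region has volume at most Ce^{3s_j}, so (8) yields

$$\|Lu_j\|\le C\exp\big(-\tfrac15e^{\pi j}\big),\qquad\|u_j\|\le C\exp\big(2e^{\pi j}\big). \tag{9}$$

On the unit ball B we have u_j = e^{γ_js}Y_j. A direct computation from (6) shows that the u_j are mutually orthogonal in energy on B, with energies 2πγ_j. Thus

$$\Big\|\sum_jc_j\nabla u_j\Big\|_B^2\ge c\sum_jc_j^2 . \tag{10}$$

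So very small sources produce many solutions that are uniformly independent on B.

### Step 3. All dimensions d ≥ 3

Fix J and put R = ⌈exp(2e^{πJ})⌉. On ℝ³×ℝ^{d−3}, use the coefficient diag(A,I) and the functions

$$U_j(x',x'')=u_j(x')\,\psi(x''/R),\qquad1\le j\le J .$$

Here ψ ∈ C_c^∞((−2,2)^{d−3}) equals 1 on (0,1)^{d−3}. For d = 3, omit ψ. These functions are supported in Q_{2R}. By (9), their sources f_j = LU_j satisfy

$$\|f_j\|\le CR^{(d-3)/2}\exp\big(-\tfrac15e^{\pi j}\big). \tag{11}$$

A *cell* is a product of B with a unit lattice cube in (0,R)^{d−3}. There are R^{d−3} disjoint cells, and (10) holds for the U_j on each of them.

### Step 4. Scalar coefficients

We use the theorem of Marino and Spagnolo [11]. For a symmetric uniformly elliptic coefficient on a cube, there are scalar coefficients a^k whose Dirichlet solutions converge weakly in H¹₀ to those of the given coefficient, for every right-hand side. The a^k have positive lower and upper bounds depending only on d and the given ellipticity bounds.

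Apply this on Q_{5R}, and let U_j^k ⇀ U_j be the solutions with sources f_j. Multiplying all coefficients and sources by one constant, we may assume 1 ≤ a^k ≤ κ₁(d).

Outside Q_{2R}, the functions U_j^k are harmonic and tend to zero in L². By Caccioppoli's inequality they tend to zero in H¹(Q_{4R}∖Q_{3R}). Take ζ ∈ C_c^∞(Q_{4R}) equal to 1 on Q_{3R}. Then

$$-\operatorname{div}\big(a^k\nabla(\zeta U_j^k)\big)-f_j\longrightarrow0\quad\text{in }H^1(Q_{4R})^* .$$

Consider any bounded domain containing Q_{5R}, with any coefficient in 𝒜_{κ₁} that extends a^k. Its Dirichlet solution with source f_j differs from ζU_j^k by o(1) in energy. By Sobolev's inequality, this is uniform in the domain and the extension.

There are finitely many functions and cells. By weak lower semicontinuity we can therefore fix k so that (10), with c halved, holds on every cell for these Dirichlet solutions, *whatever the extension*. Call this coefficient on Q_{5R} the *J-block*.

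### Step 5. One coefficient for all H

For h = 2^{−n}, let J_n be the largest J with R ≤ h^{−1/2}. Then e^{πJ_n} ≥ cn for large n. Scale the J_n-block by h. Its side length becomes at most 10·2^{−n/2}.

These lengths are summable, so all blocks with n ≥ n₀ can be placed disjointly in Ω. Let a be given by the blocks, and put a = 1 elsewhere.

Given a small H, choose h = 2^{−n} ∈ (H/2,H] and put J = J_n. Let V have type (H,ℓ,m). Its restriction to any cell of the n-th block has dimension at most M = ⌈Cmℓ^d⌉. The hypothesis of the theorem ensures 2M ≤ J.

Work in the unscaled variables, and take the 2M solutions with J − 2M < j ≤ J. If 2M vectors have Gram matrix at least cI, their squared distances to any M-dimensional subspace sum to at least cM. Apply this to the gradients on each cell and sum over the cells. For some j, the solution has distance at least cR^{(d−3)/2} from V.

Divide by (11). Scaling multiplies the ratio of energy error to source norm by h, so

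$$\operatorname{err}(a,V)\ge ch\exp\big(\tfrac15e^{\pi(J-2M)}\big)\ge cH\exp\big(ce^{-2\pi M}\log(1/H)\big).$$

This proves Theorem 2. ∎

## 6. Proof of Theorem 3

As in [16], we alter the coefficient where the rule cannot see it. We do so with exact solutions, which makes the bound quantitative.

Fix U ∈ C_c^∞(Ω) equal to x₁ on some cube. Put r = 6√d ρH. If ρH is small, this cube contains at least cr^{−d} disjoint balls B(x_i,r). Let K_i = B(x_i,ℓH).

At most (5ℓ)^d spaces V_z are nonzero on K_i, and they depend only on the coefficient in B(x_i,r/2). So the space W_i of gradients of functions in V, restricted to K_i, is the same for all coefficients equal to √κ I on that ball. Its dimension is at most m(5ℓ)^d.

Gradients of Δ-harmonic polynomials of degree at most k form a space of dimension at least ck^{d−1}. Hence, for some k ≤ C(mℓ^d)^{1/(d−1)}, there is such a polynomial p_i with

$$\nabla p_i\perp W_i+\mathbb Re_1\ \text{ in }L^2(K_i),\qquad p_i(x_i)=0,\qquad\sup_{B(x_i,r)}|\nabla p_i|=1 .$$

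Orthogonality of homogeneous components, followed by the mean value inequality, gives

$$\|\nabla p_i\|_{K_i}\ge\Big(\frac{\ell H}{2r}\Big)^{k+d}\|\nabla p_i\|_{B(x_i,2r)}\ge c\,r^{d/2}\Big(\frac{\ell H}{2r}\Big)^{k+d}. \tag{12}$$

With x_i as origin, define the skew-symmetric matrix field

$$S_i(x)=\int_0^1t^{d-2}\big(\nabla p_i(tx)\otimes x-x\otimes\nabla p_i(tx)\big)\,dt .$$

Since Δp_i = 0, its row-wise divergence is ∇p_i. Also |S_i| ≤ 2r on B(x_i,r).

Take cutoffs ζ_i ∈ C_c^∞(B(x_i,r)) equal to 1 on B(x_i,r/2), with |∇ζ_i| ≤ C/r. Put

$$u=U+\varepsilon\sum_i\zeta_ip_i,\qquad\sigma=\nabla U+\varepsilon\sum_i\operatorname{div}(\zeta_iS_i).$$

Skew symmetry gives div σ = ΔU. In each ball, g = ∇u and σ are both within Cε of e₁. With w = σ − g, define there

$$A=I+\frac{w\otimes g+g\otimes w}{|g|^2}-\frac{(w\cdot g)\,g\otimes g}{|g|^4},$$

and put A = I elsewhere. This field is smooth and symmetric. It satisfies A∇u = σ and |A − I| ≤ Cε, and it equals I on every B(x_i,r/2).

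Fix ε = ε(d,κ) > 0 so that √κ A ∈ 𝒜_κ. For this coefficient, u is the solution with the fixed source −√κ ΔU. On K_i we have ∇u = e₁ + ε∇p_i, whose distance from W_i is at least ε‖∇p_i‖_{K_i}. Squaring (12) and summing over the balls gives

$$\operatorname{err}\ge c\Big(\frac{\ell}{12\sqrt d\,\rho}\Big)^{k+d}\ge c\,(2\rho/\ell)^{-C(m\ell^d)^{1/(d-1)}} .$$

This proves Theorem 3. ∎

## References

1. L. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., AMS, 2006.
2. K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.
3. I. Babuška, R. Lipton, Optimal local approximation spaces for generalized finite element methods with application to multiscale problems, *Multiscale Model. Simul.* 9 (2011).
4. R. Bhatia, *Matrix Analysis*, Springer, 1997.
5. L. Grasedyck, I. Greff, S. Sauter, The AL basis for the solution of elliptic problems in heterogeneous media, *Multiscale Model. Simul.* 10 (2012).
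6. M. Hauck, C. Ma, D. Peterseim, Local approximation of A-harmonic functions and the super-localization conjecture, arXiv:2610.25230.
7. M. Hauck, D. Peterseim, Super-localization of elliptic multiscale problems, *Math. Comp.* 92 (2023).
8. P. Li, J. Wang, Counting dimensions of L-harmonic functions, *Ann. of Math.* 152 (2000).
9. C. Ma, A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs, *Found. Comput. Math.* 26 (2026).
10. A. Målqvist, D. Peterseim, Localization of elliptic multiscale problems, *Math. Comp.* 83 (2014).
11. A. Marino, S. Spagnolo, Un tipo di approssimazione dell'operatore ΣD_i(a_{ij}D_j) con operatori ΣD_j(βD_j), *Ann. Scuola Norm. Sup. Pisa* 23 (1969).
12. K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with Hölder continuous coefficients, *Arch. Rational Mech. Anal.* 54 (1974).
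13. H. Owhadi, L. Zhang, L. Berlyand, Polyharmonic homogenization, rough polyharmonic splines and sparse super-localization, *ESAIM: M2AN* 48 (2014).
14. A. Pliś, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, *Bull. Acad. Polon. Sci.* 11 (1963).
15. N. Spillane, V. Dolean, P. Hauret, F. Nataf, C. Pechstein, R. Scheichl, Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems in the overlaps, *Numer. Math.* 126 (2014).
16. C. Ye, An order-one lower bound on the error of scalable generalized multiscale finite element space constructions, arXiv:2607.13888.
17. Y. Yu, M. Dryja, M. Sarkis, From additive average Schwarz methods to non-overlapping spectral additive Schwarz methods, arXiv:2012.13610.
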